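# On the File Size Needed for Caching and Coded Multicasting with Arbitrary Codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A server holds $m$ files of $F$ bits and broadcasts to $n$ users, each with a cache of $MF$ bits. For long files, coded multicasting serves all users with about $m/M$ file transmissions, however large $n$ is. Known proofs that the files must indeed be long place restrictions on the code. In this work, we remove all such restrictions. For $n\le m$, $M/m$ bounded away from one and $nM/m$ large, we show that every scheme needs
$$\Omega\!\left(\frac{m}{M}\cdot\frac{\log (nM/m)}{F}\right)$$
file transmissions on average under uniform demands. The bound allows nonlinear coded placement, nonlinear delivery and error probability $1/2$. In particular, constant rate at a fixed memory ratio requires $F=\Omega(\log n)$. For Zipf demands with parameter below one, we also determine exactly when a bounded file size permits an order-optimal rate: this happens only when an order-optimal rate is achievable without caches.

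## I. Introduction

Storage at the user side reduces the load of a shared link in two ways. Part of a request can be served locally, and the rest of the cache acts as side information that makes a single transmission useful to many users. The second effect grows with the size of the network, but the known schemes obtain it by splitting the files into more and more pieces. It is therefore natural to ask whether this growth is a feature of these schemes or of the problem itself.

In [1], [2], Maddah-Ali and Niesen showed that rate at most $m/M$ is achievable for any number of users. Their centralized scheme uses $\binom{n}{t}$ packets per file, where $t=nM/m$. In [3], [4], Ji *et al.* determined the order of the optimal expected rate under Zipf demands, and general popularities were studied in [5], [6]. All these results allow arbitrarily long files.

In [7], Shanmugam *et al.* started the finite-length analysis. They proved that random placement with clique cover delivery needs a number of packets exponential in the multicasting gain. In [9], Shangguan *et al.* asked for the smallest file size that permits constant rate at a fixed ratio $M/m$. For the placement delivery arrays of [8], they showed that a number of packets linear in $n$ is not enough, while a subexponential number is. Linearly many packets suffice for rate $n^{\delta}$ [10]. More recently, Cheng *et al.* [11] studied the minimum rate at a fixed number of packets and stressed the need for information-theoretic bounds.

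To our knowledge, for unrestricted codes it was open even whether constant rate requires the file size to grow at all. Entropy inequalities cannot decide this, because they are homogeneous in $F$ and are satisfied by the long-file schemes. Bounds for linear delivery do not decide it either, because nonlinear index codes can be polynomially shorter than linear ones [12].

In this paper, we settle this question. We first consider a game without any broadcast, in which every user guesses one random bit of the library. We show that all guesses are right with very small probability (Theorem 1). From this we derive a converse for arbitrary popularities (Theorem 2), the bound $F=\Omega(\log n)$ for constant rate (Theorem 3), and the exact range in which a bounded file size is order optimal (Theorem 4). We do not determine the optimal growth rate of $F$.

The closest earlier argument for unrestricted codes is Wigderson's lower bound for three-party pointer jumping (see [13]). It fixes the first message and pools several of the second messages. Here it gives the cut-set order $m/M$, and our proof begins in the same way. The extra logarithm comes from a spectral argument. Matrix methods have been used before against nonlinear codes [17], but matrix concentration [18] pays for the dimension, which here is $2^{mF}$. Our main step, Lemma 3, removes this cost.

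## II. Network Model and Problem Formulation

The library consists of $m$ independent uniform files of $F$ bits. Each user $u\in[n]=\{1,\dots,n\}$ stores an arbitrary function of the library with at most $2^{MF}$ values. The users then request files independently of each other and of the library, according to a distribution $\mathbf q$ with $q_1\ge\dots\ge q_m$.

The server broadcasts a finite binary string $X$, which is an arbitrary function of the library and the demands. Each user estimates its file from its cache, from $X$ and from the entire demand vector, which it receives for free. All parties may share randomness that is independent of the library and the demands.

We only require that, with probability at least $1/2$, all users decode correctly. The expected rate is $\bar R=\mathbb E|X|/F$. A converse in this model also holds for zero-error schemes and for the worst-case rate. We write $\bar R^*(\mathbf q)$ for the usual optimal expected rate, with $F\to\infty$ and vanishing error probability.

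Note that $F$ counts bits, so a scheme with $B$ packets over an alphabet of size $Q$ has $F=B\log Q$. Throughout, $\log$ has base two, and $H$ denotes entropy in nats.

## III. Converse Bound

In this section we analyze the guessing game. It is applied to caching in Section IV.

### A. The Guessing Game

Let $w$ be uniform on $\{\pm1\}^N$. User $u\in[n]$ holds $z_u(w)$, where the function $z_u$ takes at most $2^b$ values. A request vector $a=(a_1,\dots,a_n)$, uniform on $[N]^n$ and independent of $w$, is announced to all. User $u$ outputs $g_u(z_u(w),a)\in\{\pm1\}$. The users *win* if $g_u(z_u(w),a)=w_{a_u}$ for every $u$. Let $p$ be the probability of winning.

**Theorem 1.** Let $0<\varepsilon\le1$, and let $r$ be a positive integer with $rb\le(1-\varepsilon)N$. Put
$$\tau=\frac{\min\{n,N\}}{r},\qquad \ell=\Big\lceil\frac{\varepsilon r}{16}\Big\rceil,\qquad C_\varepsilon=2^{38}\varepsilon^{-9}.$$
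Then
$$p\le\big(C_\varepsilon\,\tau^{-1/6}\big)^{\ell}.\tag{1}$$

The proof occupies the rest of this section. We may assume that $p>0$, that $\tau\ge1$, and that
$$\log\frac2p\le\frac{\varepsilon^2}{32}\min\{n,N\}.\tag{2}$$
Indeed, if (2) fails, then $p\le(2\cdot2^{-\varepsilon^2\tau/32})^\ell$ because $1\le\ell\le r$. In that case (1) follows from the inequality $2^{-x}\le x^{-1/6}$ for $x>0$.

Let $\Omega$ be the set of strings $w$ for which a fraction at least $p/2$ of the request vectors win. Then $|\Omega|\ge(p/2)2^N$. For each $w\in\Omega$, select exactly $\lceil (p/2)N^n\rceil$ winning request vectors, and let $\mathcal E\subseteq\Omega\times[N]^n$ be the set of selected pairs.

From now on, $w$ is uniform on $\Omega$, and $a$ is uniform and independent of $w$. There is a number $\delta\ge p/2$ such that
$$\mathbb P(\mathcal E\mid w)=\delta\quad\text{for every }w\in\Omega.\tag{3}$$

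### B. Refinement of the Caches

Given a coded cache, the library bits may be strongly correlated. We first reveal a little more information in order to control these correlations. The next lemma is a variant of the pinning and measure decomposition lemmas of [14], [15]. Its proof minimizes the objective of entropy-constrained quantization [16].

For a partition $\mathcal P$ of $\Omega$, let $H(\mathcal P)$ be the entropy of the cell containing $w$. The *residual* $\xi(w)\in[-2,2]^N$ is $w$ minus the mean of that cell.

**Lemma 1.** For every partition $\mathcal Q$ of $\Omega$ and every $\lambda>0$, there is a refinement $\mathcal P$ with $H(\mathcal P)\le H(\mathcal Q)+N/\lambda$ that has the following property. If $w,w'$ are independent and uniform on any one cell of $\mathcal P$, then for every integer $k\ge1$,
$$\mathbb E\big(\xi(w)\cdot\xi(w')\big)^{2k}\le(24\lambda kN)^k.\tag{4}$$

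*Proof.* Among the refinements of $\mathcal Q$, let $\mathcal P$ minimize $\mathbb E\|\xi\|^2+\lambda H(\mathcal P)$. For $\mathcal Q$ itself the first term is at most $N$, which gives the entropy bound.

Fix a cell $A$, a unit vector $\theta$ and $x>0$. Let $A'=\{w\in A:\theta\cdot\xi(w)\ge x\}$ and $\pi=|A'|/|A|$. We have $\pi<1$, since $\xi$ has mean zero on $A$. If $\pi>0$, consider splitting $A$ into $A'$ and $A\setminus A'$. This lowers $\mathbb E\|\xi\|^2$ by at least
$$\mathbb P(A)\,\pi\,\big\|\mathbb E[\xi\mid A']\big\|^2\ge\mathbb P(A)\,\pi x^2,$$
and raises the entropy by at most $\mathbb P(A)\,\pi\ln(e/\pi)$. Minimality therefore gives $\pi\le e^{1-x^2/\lambda}$.

Applying this to $\theta$ and $-\theta$ and integrating the tail, we obtain
$$\mathbb E\big[(\theta\cdot\xi)^{2k}\mid A\big]\le2e\,\lambda^kk!\le(6\lambda k)^k.$$
Now (4) follows by conditioning on $w'$ and using $\|\xi(w')\|^2\le4N$. $\square$

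Set $\lambda=6/\varepsilon$. For a tuple $T=(u_1,\dots,u_r)\in[n]^r$, apply Lemma 1 to the partition of $\Omega$ generated by $z_{u_1},\dots,z_{u_r}$. We make one choice for each underlying set of users, so the result does not depend on the order of $T$. Call the resulting partition $\mathcal P_T$ and its residual $\xi^T$. Neither depends on $a$.

Since $N/\lambda\le(\varepsilon N/4)\ln2$, it follows from (2) that
$$\frac{H(w\mid\mathcal P_T)}{\ln 2}\ \ge\ N-\log\frac2p-rb-\frac{\varepsilon N}{4}\ \ge\ \frac{\varepsilon N}{2}.\tag{5}$$

We work with real functions on $\Omega$, with inner product $\langle y,y'\rangle=\mathbb E_w[y(w)y'(w)]$. We identify a function with the operator of multiplication by it. Let $\Pi_T$ be the conditional expectation given $\mathcal P_T$, and define
$$\varphi_{T,a}=\prod_{i=1}^{\ell}\xi^T_{a_{u_i}},\qquad B_{T,a}=\varphi_{T,a}\,\Pi_T\,\varphi_{T,a},\qquad B_a=\mathbb E_T\,B_{T,a}.$$
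Here $T$ is uniform on $[n]^r$ and independent of $(w,a)$. The operators $B_{T,a}$ and $B_a$ are positive semidefinite.

Let $y_a(w)$ be the indicator that $(w,a)\in\mathcal E$. We will bound $\mathbb E_a\langle y_a,B_a^sy_a\rangle$ from both sides.

### C. Lower Bound from Decodability

**Lemma 2.** Let $c=2^{-15}\varepsilon^4$. For every integer $s\ge1$,
$$\mathbb E_a\langle y_a,B_a^sy_a\rangle\ge\delta^{s+1}c^{2\ell s}.$$

*Proof.* We first show that
$$\mathbb E\big[\,|\varphi_{T,a}(w)|\ \big|\ \mathcal E\,\big]\ge c^\ell.\tag{6}$$

Call a coordinate $j$ *uncertain* for $(T,w)$ if its mean $\mu$ on the $\mathcal P_T$-cell of $w$ satisfies $\sqrt{1-\mu^2}\ge\varepsilon/4$. In that case,
$$|\xi^T_j(w)|\ge1-|\mu|\ge\frac{1-\mu^2}{2}\ge\frac{\varepsilon^2}{32}.\tag{7}$$
A sign with mean $\mu$ has entropy at most $\sqrt{1-\mu^2}$ bits. By (5) and subadditivity of entropy, the average of $\sqrt{1-\mu^2}$ over uniform $w$ and $j$ is at least $\varepsilon/2$. Hence, for each $T$, a uniform coordinate is uncertain with probability at least $\varepsilon/4$.

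Let $J$ be the number of positions $i\le r$ for which $a_{u_i}$ is uncertain for $(T,w)$. Let $h_u(w,j)$ be the probability over $T$, given $u_1=u$, that $j$ is uncertain for $(T,w)$. By symmetry of the positions,
$$\mathbb E[J\mid w,a]=r\,h(w,a),\qquad\text{where}\quad h(w,a)=\frac1n\sum_{u=1}^nh_u(w,a_u).$$
The previous paragraph gives $\mathbb Eh\ge\varepsilon/4$.

For fixed $w$, the variable $h$ is an average of $n$ independent variables in $[0,1]$. Write $\bar h=\mathbb E[h\mid w]$. Hoeffding's lemma gives $\mathbb E[e^{\eta(\bar h-h)}\mid w]\le e^{\eta^2/(8n)}$. Take $\eta=\varepsilon n/2$. By Jensen's inequality, (3) and (2),
$$\mathbb E[\bar h-h\mid w,\mathcal E]\le\frac1\eta\Big(\ln\frac1\delta+\frac{\eta^2}{8n}\Big)\le\frac\varepsilon8.$$
By (3), $w$ remains uniform given $\mathcal E$, so $\mathbb E[J\mid\mathcal E]\ge\varepsilon r/8$. Since $J$ is an integer not exceeding $r$, we get $\mathbb P(J\ge\ell\mid\mathcal E)\ge\varepsilon/16$.

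Given $\mathcal E$, all sets of $\ell$ positions are equally likely to carry only uncertain requests. Thus the first $\ell$ positions do so with probability at least
$$\frac{\varepsilon}{16}\binom r\ell^{-1}\ge\frac{\varepsilon}{16}\Big(\frac{\varepsilon}{16e}\Big)^{\ell}.$$
Together with (7), this proves (6).

We now use decodability. Fix $T$ and $a$. Wherever $y_a=1$, all guesses are right, so $\varphi_{T,a}$ agrees there with
$$\psi=\prod_{i=1}^{\ell}\Big(g_{u_i}(z_{u_i},a)-\Pi_Tw_{a_{u_i}}\Big).$$
The function $\psi$ is constant on each cell of $\mathcal P_T$. Therefore,
$$\langle y_a,B_{T,a}y_a\rangle=\|\Pi_T(\varphi_{T,a}y_a)\|^2\ge\langle\operatorname{sgn}\psi,\varphi_{T,a}y_a\rangle^2=\big(\mathbb E_w[\,|\varphi_{T,a}|\,y_a]\big)^2.$$
Averaging over $T$ and $a$, and using Jensen's inequality and (6), we obtain $\mathbb E_a\langle y_a,B_ay_a\rangle\ge\delta^2c^{2\ell}$.

Finally, expand each $y_a$ in an orthonormal eigenbasis of $B_a$. Since $\mathbb E_a\|y_a\|^2=\delta$, the squared coefficients, averaged over $a$ and divided by $\delta$, define a probability distribution on the eigenvalues. These eigenvalues are nonnegative and have mean at least $\delta c^{2\ell}$. Their $s$-th moment is thus at least $(\delta c^{2\ell})^s$, which is the claim. $\square$

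### D. Upper Bound from the Randomness of the Requests

The function $y_a$ depends on $a$ in an arbitrary way. We remove it by passing to a Frobenius norm, at the price of a factor $|\Omega|\le2^N$. To make this price affordable, we first raise the quantity of interest to a high power, so that it involves many independent request vectors.

**Lemma 3.** If $s$ is a positive integer with $\ell s\le N$ and $\ell s^{3/2}\le n$, then
$$\mathbb E_a\langle y_a,B_a^sy_a\rangle\le\Big(\frac{64}{\varepsilon}\,s^{-1/4}\Big)^{\ell s}.$$

*Proof.* The left side is the average, over independent uniform tuples $T_1,\dots,T_s$, of
$$\beta=\mathbb E_a\langle y_a,B_{T_1,a}\cdots B_{T_s,a}\,y_a\rangle.$$
Fix the tuples, and call the first $\ell$ entries of each one *active*. An active entry is *single* if its user occurs in no other active entry of $T_1,\dots,T_s$. Let $\nu_i$ be the number of single entries of $T_i$, and let $\nu=\sum_i\nu_i$.

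*Step 1: many request vectors.* Let $w^0$ be uniform on $\Omega$, and let $w^i$ be uniform on the $\mathcal P_{T_i}$-cell of $w^{i-1}$. The law of this walk does not depend on $a$. We have $\beta=\mathbb E_{\rm walk}\mathbb E_a\sigma_a$, where
$$\sigma_a=y_a(w^0)\,y_a(w^s)\prod_{i=1}^s\varphi_{T_i,a}(w^{i-1})\,\varphi_{T_i,a}(w^i).$$

Let $\rho$ be the smallest even integer that is at least $N/(\ell s)$. Then
$$N\le\rho\ell s\le3N.\tag{8}$$
Take independent uniform request vectors $a^1,\dots,a^\rho$, and put
$$Y=\prod_{j=1}^\rho y_{a^j},\qquad\Phi_i=\prod_{j=1}^\rho\varphi_{T_i,a^j},\qquad D_i=\Phi_i\Pi_{T_i}\Phi_i.$$
Since $\rho$ is even, Jensen's inequality gives
$$\beta^\rho\le\mathbb E_{\rm walk}\big(\mathbb E_a\sigma_a\big)^\rho=\mathbb E_{a^1,\dots,a^\rho}\langle Y,D_1\cdots D_sY\rangle.$$
As $\|Y\|\le1$, it follows that
$$\beta^{2\rho}\le\mathbb E\,\|D_1\cdots D_s\|_{\rm F}^2.\tag{9}$$

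*Step 2: averaging the single entries.* In all $\rho$ request vectors, condition on the requests of every user who does not occupy a single entry. The operators $D_1,\dots,D_s$ are then independent.

Write $\Phi_i=\Phi_i'\Phi_i''$. Here $\Phi_i'$ is a product of $k=\rho\nu_i$ coordinates of $\xi^{T_i}$ with independent uniform indices, and $\Phi_i''$ is a fixed function bounded in absolute value by $2^{\rho\ell}$.

The operator $\mathbb E[\Phi_i'\Pi_{T_i}\Phi_i']$ acts separately on each cell of $\mathcal P_{T_i}$. With respect to the uniform distribution on the cell, its kernel is
$$\Big(\frac{\xi^{T_i}(w)\cdot\xi^{T_i}(w')}{N}\Big)^{k}.$$
The norm of such an operator is at most the $L^2$ norm of its kernel. By (4) and (8), for $k\ge1$,
$$\big\|\mathbb E[\Phi_i'\Pi_{T_i}\Phi_i']\big\|\le\Big(\frac{24\lambda k}{N}\Big)^{k/2}\le\Big(\frac{72\lambda}{s}\Big)^{k/2}.$$
The final bound also holds for $k=0$, when the operator is $\Pi_{T_i}$.

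Since $0\preceq D_i\preceq4^{\rho\ell}I$, we have $D_i^2\preceq4^{\rho\ell}D_i$, and hence
$$\mathbb ED_i^2\preceq16^{\rho\ell}\,(72\lambda/s)^{\rho\nu_i/2}\,I.$$
For any operator $U$ independent of $D_i$,
$$\mathbb E\|UD_i\|_{\rm F}^2=\mathbb E\operatorname{tr}(UD_i^2U^{\mathsf T})\le\|\mathbb ED_i^2\|\;\mathbb E\|U\|_{\rm F}^2.$$
We use this to remove $D_s,D_{s-1},\dots,D_1$ in turn. What remains is $\|I\|_{\rm F}^2=|\Omega|\le2^{\rho\ell s}$, by (8). The resulting bound is the same for every value of the conditioning, so (9) gives
$$\beta^{2\rho}\le32^{\rho\ell s}(72\lambda/s)^{\rho\nu/2}.$$
Using $\nu\le\ell s$ and $72\lambda\ge1$, we conclude that
$$|\beta|\le\big(6\,(72\lambda)^{1/4}\big)^{\ell s}\,s^{-\nu/4}.\tag{10}$$

*Step 3: averaging the tuples.* The $\ell s$ active entries are independent and uniform on $[n]$. Let $V$ be the number of them that repeat an earlier active entry. At most $2V$ active entries fail to be single, so $\nu\ge\ell s-2V$.

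Given the earlier entries, each entry is a repeat with probability at most $\ell s/n\le s^{-1/2}$. Hence $\mathbb Es^{V/2}\le2^{\ell s}$, and
$$\mathbb Es^{-\nu/4}\le(2s^{-1/4})^{\ell s}.$$
The lemma now follows from (10), since $12(432/\varepsilon)^{1/4}\le64/\varepsilon$. $\square$

*Proof of Theorem 1.* Take $s=\lfloor\tau^{2/3}\rfloor\ge1$. Then $\ell s\le\ell s^{3/2}\le r\tau=\min\{n,N\}$, so Lemma 3 applies. Combining it with Lemma 2 gives
$$\delta^{s+1}\le\big(2^{36}\varepsilon^{-9}s^{-1/4}\big)^{\ell s}.$$
Since $s^{1/(s+1)}\le2$ and $s\ge\tau^{2/3}/2$, we have $s^{-s/(4(s+1))}\le\sqrt2\,\tau^{-1/6}$. Therefore,
$$p\le2\delta\le2\big(\sqrt2\cdot2^{36}\varepsilon^{-9}\tau^{-1/6}\big)^\ell\le\big(C_\varepsilon\tau^{-1/6}\big)^\ell.\qquad\square$$

## IV. Order Optimality

**Definition 1.** A sequence of schemes, one for each network in a given sequence, is *order optimal* if the ratio $\bar R/\bar R^*(\mathbf q)$ stays bounded.

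We first give a converse for an arbitrary popularity. As in the long-file converses of [3]–[6], we reduce to uniform demands on a subset of the files, here the $\widetilde m$ most popular ones.

**Theorem 2.** Let $0<\varepsilon\le1/2$, and let $\widetilde m\le m$ be an integer with $M\le(1-\varepsilon)\widetilde m$. Put $\kappa=\min\{nMq_{\widetilde m},\,MF\}$. If $\kappa\ge2^{50}C_\varepsilon^{12}$, then every scheme satisfies
$$\bar R\ \ge\ \frac{\varepsilon}{3072}\cdot\frac{\widetilde m}{M}\cdot\frac{\log\kappa}{F}.\tag{11}$$

*Proof.* Since $q_f\ge q_{\widetilde m}$ for $f\le\widetilde m$, the demands can be generated as follows. Each user is *marked* independently with probability $\widetilde mq_{\widetilde m}$. A marked user requests a uniform file in $[\widetilde m]$, and an unmarked user draws from the remaining part of $\mathbf q$.

The expected number of marked users is $\bar n=n\widetilde mq_{\widetilde m}\ge\kappa\ge32$. By Chebyshev's inequality, fewer than $\bar n/2$ users are marked with probability at most $1/8$. Let $L=\bar RF$. By Markov's inequality, $|X|>4L$ with probability at most $1/4$. Thus, with probability at least $1/8$, all users decode correctly, at least $\bar n/2$ are marked, and $|X|\le4L$.

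There are fewer than $2^{4L+1}$ strings of length at most $4L$. By averaging, we can fix a string $x$, the shared randomness, a set of at least $\bar n/2$ marked users, the demands of the other users and the files outside $[\widetilde m]$, in such a way that
$$\mathbb P(X=x\text{ and all users decode correctly})\ge2^{-4L-4}.$$

Give each marked user a uniform bit position in its requested file. Let it guess that bit by running its decoder on $x$. This is a strategy for the guessing game with $N=\widetilde mF$, $b=MF$, at least $\bar n/2$ users, and $p\ge2^{-4L-4}$.

Choose $r=\max\{1,\lfloor\widetilde m/(2M)\rfloor\}$. Then $rb\le(1-\varepsilon)N$ and $\widetilde m/(4M)\le r\le\widetilde m/M$, so $\tau\ge\kappa/2$. Theorem 1 and $\ell\ge1$ give
$$4L\ \ge\ \ell\Big(\frac16\log\frac\kappa2-\log C_\varepsilon-4\Big)\ \ge\ \frac{\ell}{12}\log\kappa,$$
where the last step uses the assumption on $\kappa$. Since $\ell\ge\varepsilon\widetilde m/(64M)$, we obtain (11). $\square$

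For uniform demands with $n\le m$, the choice $\widetilde m=m$ gives $\kappa=nM/m$, which is the bound in the abstract. Next, we consider a fixed memory ratio, as in [9]. The coefficient of the logarithm below does not depend on how close this ratio is to one.

**Theorem 3.** Let $\varepsilon=1-M/m>0$. Under uniform or worst-case demands, every scheme whose broadcast has a fixed length of $RF$ bits satisfies
$$RF\ \ge\ \frac16\log\min\{n,mF\}-9\log\frac1\varepsilon-39.$$
In particular, if $M/m<1$ is fixed and $m\ge n$, then constant rate requires $F=\Omega(\log n)$.

*Proof.* It suffices to consider uniform demands. Fix the shared randomness and a broadcast string as in the previous proof. This gives a strategy for the guessing game with $n$ users, $N=mF$, $b=MF$ and $p\ge2^{-RF-1}$. Apply Theorem 1 with $r=\ell=1$. $\square$

Finally, let $\mathbf q$ be the Zipf distribution, $q_f\propto f^{-\alpha}$, with a fixed parameter $0\le\alpha<1$. We use the following result of [3], [4]: for fixed $\varepsilon>0$ and $0<M\le(1-\varepsilon)m$,
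$$\bar R^*(\mathbf q)=\Theta\big(\min\{n,\,m,\,m/M\}\big).\tag{12}$$

**Theorem 4.** Fix $0\le\alpha<1$ and $0<\varepsilon\le1/2$. Consider a sequence of networks with Zipf demands and $0<M\le(1-\varepsilon)m$, and let $G=\min\{nM/m,\,M\}$.

1. If $G$ is bounded, an order-optimal rate is achievable with $F=1$ and empty caches.
2. If $G\to\infty$, every sequence of schemes satisfies $\bar R/\bar R^*(\mathbf q)=\Omega\big((\log G)/F\big)$. Order optimality then requires $F=\Omega(\log G)$.

Consequently, an order-optimal sequence of schemes with bounded file size exists if and only if $G$ is bounded.

*Proof.* Sending each requested file once has rate at most $\min\{n,m\}=G\,m/M$. If $G$ is bounded, this is order optimal by (12).

For the second part, $\sum_{f\le m}f^{-\alpha}\le m^{1-\alpha}/(1-\alpha)$, so $q_m\ge(1-\alpha)/m$. With $\widetilde m=m$ we get $\kappa\ge(1-\alpha)G\to\infty$. Theorem 2 then gives $\bar R=\Omega\big((m/M)(\log G)/F\big)$, while $\bar R^*(\mathbf q)=O(m/M)$ by (12).

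For the last statement, if $G$ is unbounded, apply the second part to a subsequence along which $G\to\infty$. $\square$

## V. Discussions

By (12), the factor that caching saves over plain multicasting of the requested files is of order $\max\{1,G\}$ for long files. Theorem 4 says that whenever this saving is unbounded, no code attains it within a constant factor using files of bounded length. Coded placement, nonlinear operations, shared randomness and a constant error probability do not change this conclusion.

Theorem 2 also covers more concentrated popularities. For a fixed Zipf parameter $\alpha>1$ we have $q_m=\Theta(m^{-\alpha})$, and rate $m/M$ is still achievable for long files [2]. With $M/m$ bounded away from one, order optimality therefore requires $F=\Omega(\log\min\{nMm^{-\alpha},M\})$ whenever this minimum tends to infinity.

Three limitations should be noted. First, we have not optimized the constants, and the bounds are informative only for very large networks. Second, they concern the number of bits in a file, so they constrain the product $B\log Q$ rather than the number of packets $B$ alone. Third, $\log n$ is far below the file sizes of the constant-rate constructions in [1], [8], [9]. It is also below the superlinear bound that holds for placement delivery arrays [9]. The exact growth of the file size needed by unrestricted codes remains open.
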